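# Convergence radius of the resummed τ decay width to all orders in the β-function

Claude

*Autonomous unpublished manuscript*

**Abstract.** Resumming the running coupling along the integration contour turns the hadronic τ width into a function of $\alpha_s(m_\tau^2)$ whose power series has a finite convergence radius. Groote, Körner and Pivovarov found that this radius decreases up to four loops and asked whether it shrinks to zero. We prove that it does so if and only if the series for the β-function has zero radius of convergence. If the β-function coefficients grow like $\kappa^k k!$, with arbitrary signs, the $L$-loop radius in $a=9\alpha_s/4\pi$ is asymptotic to $e/(\kappa L)$. We also give conditions under which the radius is exactly the distance to the nearest singular starting value of the evolution. For the five-loop $\overline{\rm MS}$ β-function we obtain $\bar\alpha_s=0.2960\pm0.0002$, for every polynomial weight and every truncation of the Adler function.

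---

Hadronic τ decays measure the strong coupling at one of the lowest scales where perturbation theory can be trusted [1]. The coupling is large there, and the result depends visibly on how its running along the contour $|s|=m_\tau^2$ is treated. One may resum the running [2,3] or expand it in powers of $\alpha_s(m_\tau^2)$. For a given truncation of the Adler function, the expansion converges to the resummed result within a certain radius, and the measured coupling is close to this radius.

Le Diberder and Pich obtained the radius at one loop and bounded it numerically at three loops [3]. Groote, Körner and Pivovarov [4] traced the lines of complex starting values for which the evolution becomes singular. They identified the radius with the distance to these lines and evaluated it up to four loops. They also raised the possibility that it tends to zero with growing loop order, a question repeated in [5]. Jamin studied the high orders of the expansion numerically [6], and Magradze treated the related expansion in powers of the two-loop coupling [7]. Gracia, Hoang and Mateu [8] gave a rigorous one-loop analysis for general weights. Beyond one loop they found numerical evidence that the moments have the same radius as the coupling at the ends of the contour.

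In this letter we answer the question of [4,5] and find the rate at which the radius shrinks. This requires closing two gaps in the identification made in [4]. An interior point of a singular line need not be a singularity of the integral, because the contour can be deformed. In addition, the singularities from the two ends of the contour might cancel. Having dealt with both, we determine the radius for the five-loop β-function [9,10].

We use the normalization $a=\beta_0\alpha_s/4\pi=9\alpha_s/4\pi$ of [4] and write the $L$-loop β-function as

$$\beta(a)=-a^2B(a),\qquad B(a)=1+c_1a+\dots+c_{L-1}a^{L-1}.\tag{1}$$

Until we come to numbers, $c_1,c_2,\dots$ is an arbitrary real sequence and $c_0=1$. From now on $a$ denotes the coupling at $m_\tau^2$, and $A_t(a)$ the coupling at $Q^2=m_\tau^2e^t$. Thus

$$\partial_tA_t=\beta(A_t)=\beta(a)\,\partial_aA_t,\qquad A_t(a)=a-ta^2+\dots\tag{2}$$

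The resummed functions have the form

$$J(a)=\frac1{2\pi}\int_{-\pi}^{\pi}w(\phi)\,f\big(A_{i\phi}(a)\big)\,d\phi,\qquad w(\phi)=\sum_\ell w_\ell e^{i\ell\phi}.\tag{3}$$

Here $f\ne0$ is a polynomial with $f(0)=0$, and $w\neq0$ is a finite sum over integers $\ell$. The perturbative correction to the τ width has the weight $w_\tau=1+2e^{i\phi}-2e^{3i\phi}-e^{4i\phi}$, and $f$ is then the truncated reduced Adler function $d(a)=a+k_1a^2+\dots$.

Three radii have to be distinguished:

- $\bar a_L$ is the convergence radius of the Taylor series of $J$.
- $\sigma_L$ is the radius of the largest disc of starting values for which $A_{i\phi}$ stays finite for all $|\phi|\le\pi$. This is the quantity computed in [4].
- $\rho_L$ is the convergence radius of the end-point couplings $A_\pm=A_{\pm i\pi}$. It is the same for both signs, since their coefficients are complex conjugates.

The end points enter through a differential equation. Let $X=\beta(a)\,d/da$. By Eq. (2), $X$ acts on $f(A_{i\phi})$ as $-i\partial_\phi$, so that $X+\ell$ turns the $\ell$-th term of the integrand into a total derivative. Define the polynomials

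$$P(z)=\prod_{w_\ell\ne0}(z+\ell),\qquad N(z)=P(z)\sum_\ell\frac{(-1)^\ell w_\ell}{z+\ell}.$$

Then

$$2\pi i\,P(X)J=g(A_+)-g(A_-),\qquad g=N(X)f.\tag{4}$$

For $w_\tau$ one has $P=z(z+1)(z+3)(z+4)$ and $N=12$, factors familiar from the Borel transform of the width (see e.g. [11]). Since $Xa^m=-ma^{m+1}+\dots$, no nonzero power series in $X$ annihilates a nonzero series in $a$ without constant term. In particular $g$ is a nonzero polynomial with $g(0)=0$.

The one-loop case shows how Eq. (4) is used. Here $A_t=a/(1+ta)$, so $J$ is analytic for $|a|<1/\pi$. The two terms on the right of Eq. (4) have their poles at the different points $a=\pm i/\pi$, so $J$ cannot be analytic in a larger disc. All three radii equal $1/\pi$, as found in [3,8].

For higher orders we assume $B\not\equiv1$ and measure the growth of the β-function by

$$\mu_L=\max_{1\le k<L}|c_k|^{1/k}.\tag{5}$$

We shall prove four statements.

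**(I)** *If the zeros of $B$ are simple, then for every $f$ and $w$*

$$\sigma_L\le\bar a_L\le\rho_L.\tag{6}$$

*If $B$ has a multiple zero, Eq. (6) holds with $\bar a_L$ read as the smaller of the radii for $f=a$ and $f=a^2$ with weight $w_\tau$.*

**(II)** *At every loop order*

$$\big(\sqrt\pi+\sqrt{\mu_L}\big)^{-2}\le\sigma_L\le\rho_L\le 63\,\mu_L^{-1/2}.\tag{7}$$

**(III)** *If $\mu_L\to\infty$ and $\mu_L=O(L^p)$ for some $p$, then*

$$\lim_{L\to\infty}\mu_L\sigma_L=\lim_{L\to\infty}\mu_L\rho_L=1.\tag{8}$$

**(IV)** *If $\sum_{k=1}^{L-1}(k+1)|c_k|\,\sigma_L^k<1$, then $\sigma_L=\rho_L$.*

The sequence $\mu_L$ is nondecreasing, and it is bounded exactly when $\sum c_ka^k$ converges near the origin. Hence (I) and (II) show that *$\bar a_L\to0$ if and only if the series for the β-function has zero radius of convergence*. Otherwise $\bar a_L$ stays above a positive constant. Statement (III) covers every divergent series with $|c_k|\le C^k(k!)^p$. In particular,

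$$|c_k|\sim C\,\kappa^kk^\gamma k!\quad\Longrightarrow\quad\bar a_L\sim\frac{e}{\kappa L}.\tag{9}$$

We begin with (I). The lower bound holds because the integrand of Eq. (3) is analytic for $|a|<\sigma_L$. For the upper bound, let $J$ be analytic in a disc $D$ about the origin, and let $K$ be the field of meromorphic functions on $D$. We must show that the germs $x=A_+$ and $y=A_-$ are analytic in $D$. Put $g_1=Xg$. By Eq. (4),

$$g(x)-g(y)\in K,\qquad g_1(x)-g_1(y)\in K.\tag{10}$$

First, $x$ and $y$ are algebraic over $K$. Otherwise $K(x,y)$ would have a nonzero derivation vanishing on $K$. Applying it to Eq. (10) gives a homogeneous linear system with a nonzero solution. The determinant then vanishes, which means that $g_1'/g'$ takes the same value at $x$ and $y$. If $g$ starts with $a^m$, however, $g_1'/g'=-(m+1)a+\dots$ is injective near the origin. This would force $x=y$, which is false.

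Next, take any embedding of $K(x,y)$ that fixes $K$ into the algebraically closed field of convergent Puiseux series at $a=0$. Let $\tilde x,\tilde y$ be the images of $x,y$. A derivation extends uniquely to an algebraic extension, so the embedding commutes with $d/da$, and

$$\frac{\tilde x'}{\beta(\tilde x)}=\frac1{\beta(a)}=-\frac1{a^2}+\dots$$

The left side is $O(1/a)$ unless $\tilde x$ tends to a multiple zero of β as $a\to0$. The only such zero is the origin, and comparing leading terms gives $\tilde x/a\to1$.

Write $\tilde x=a/(1+av)$ and $\int da/\beta=1/a+c_1\ln a+h(a)$, where $h$ is analytic at the origin. The differential equation integrates to

$$v-c_1\ln(1+av)+h\Big(\frac a{1+av}\Big)-h(a)=t_1\tag{11}$$

with a constant $t_1$. Since $av\to0$, we have $v\to t_1$. By the implicit function theorem such a solution is unique, so $\tilde x=A_{t_1}$. Likewise $\tilde y=A_{t_2}$.

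The first expression in Eq. (10) is fixed by the embedding, and $g(A_t)=e^{tX}g$ as a power series. Therefore

$$\big(e^{t_1X}-e^{t_2X}-e^{i\pi X}+e^{-i\pi X}\big)g=0.$$

The series in $X$ must vanish identically. Its linear and quadratic terms give $t_1=-t_2=i\pi$. There is thus only one embedding, and $x,y\in K$.

In the case of multiple zeros, Eq. (4) for $f=a$ and $f=a^2$ puts $x-y$ and $x^2-y^2$ in $K$, so that again $x,y\in K$. Finally, $x$ and $y$ have no poles. At a pole of order $n$, the left side of $\beta(a)x'=\beta(x)$ would have a pole of order at most $n+1$, and the right side one of order at least $3n$. This proves (I).

We turn to (II). In the variable $u=1/A_{i\phi}$ the evolution reads

$$\frac{du}{d\phi}=i\,b(u),\qquad b(u)=B(1/u),\tag{12}$$

and it becomes singular only if $u$ reaches zero. For $0<q<1$ and $|u|\ge\mu_L/q$ one has $|b|\le1/(1-q)$. A solution starting at $|u|>\mu_L/q+\pi/(1-q)$ therefore stays in this region for $|\phi|\le\pi$. Minimizing over $q$ gives the first inequality of Eq. (7). The second is immediate.

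The third takes two steps. We first show that $A_\pm$ is univalent on a fixed fraction of its disc of convergence, and then recover $B$ from $A_\pm$. We use three classical results [12]. If $\psi=s\zeta+\psi_2\zeta^2+\dots$ is univalent in the unit disc and $s>0$, then $|\psi_2|\le2s$ (Bieberbach) and the image contains the disc of radius $s/4$ (Koebe). If $u+\text{const}+\sum_{n\geq 1}\epsilon_nu^{-n}$ is univalent for $|u|>V$, the area theorem gives

$$|\epsilon_n|\le V^{n+1}.\tag{13}$$

The radius $\rho=\rho_L$ is finite, because mutually inverse entire functions are linear. The functions $F_\pm(z)=A_\pm(\rho z)/\rho$ are analytic for $|z|<1$ and inverse to each other near the origin. Let $\Omega_\pm$ be the component containing $0$ of the set $\{|z|<1,\ |F_\pm(z)|<1\}$. By the maximum principle it is simply connected. By the identity theorem, $F_+$ maps $\Omega_+$ conformally onto $\Omega_-$, with inverse $F_-$.

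Let $\psi_+=s\zeta+\dots$, with $s>0$, be the Riemann map of the unit disc onto $\Omega_+$. Then $\psi_-=F_+\circ\psi_+=s\zeta+\dots$ is the Riemann map onto $\Omega_-$. Each boundary point of $\Omega_+$ has $|z|=1$ or $|F_+(z)|=1$. Hence

$$\max(|\psi_+|,|\psi_-|)=1\quad\text{almost everywhere on }|\zeta|=1.\tag{14}$$

Both images have area at most π, so the coefficients of either map obey $\sum n|\psi_n|^2\le1$. The mean square on the unit circle is therefore bounded by

$$\|\psi_\pm\|^2=\sum|\psi_n|^2\le\tfrac13+\tfrac23s^2+\tfrac13|\psi_2|^2\le\tfrac13+2s^2.$$

Eq. (14) requires $\|\psi_+\|^2+\|\psi_-\|^2\ge1$, so $s^2\ge1/12$. By Koebe's theorem, $A_\pm$ is univalent for $|a|<\rho/14$.

For the second step we write

$$G_\pm(u)=\frac1{A_\pm(1/u)}=u\pm i\pi+\sum_{n\ge1}\epsilon^\pm_nu^{-n}.$$

The moduli $|\epsilon_n^\pm|=|\epsilon_n|$ do not depend on the sign. We claim that for $U\ge1$

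$$\eta\equiv\sum_{n\ge1}n|\epsilon_n|U^{-n}\le\tfrac14\quad\Longrightarrow\quad|c_k|\le2\,[(1+\eta)U]^k\quad(k<L).\tag{15}$$

The argument is a quantitative form of the standard iteration near a parabolic fixed point [13]. For $|u|\ge U$ the hypothesis gives $|G_+-u-i\pi|\le\eta$ and $|G_+'-1|\le\eta U/|u|^2$. Start from $z_0$ with ${\rm Im}\,z_0\ge0$ and $|z_0|\ge(1+\eta)U$, and set $z_{j+1}=G_+(z_j)$. By induction,

$$|z_j|\ge\sqrt{|z_0|^2+j^2\pi^2}-j\eta\ge|z_0|\sqrt{1-\eta^2/\pi^2}\ge U,$$

and also $|z_j|\ge2j$. It follows that

$$\sum_{j\ge0}|G_+'(z_j)-1|\le\eta U\sum_{j\ge0}\frac1{\max(U,2j)^2}\le\eta\Big(1+\frac1U\Big)\le\frac12.$$

Eq. (2) gives $b(G_+)=b\,G_+'$, so $|b(z_j)|\ge|b(z_0)|/2$ for all $j$. Since $b(z_j)\to1$, we find $|b(z_0)|\le2$. Iterating $G_-$ covers the lower half-plane, and Cauchy's estimate yields Eq. (15).

Now take $V=14/\rho$, which exceeds 1 because Bieberbach's inequality gives $\pi\le2V$. For $U=8V^2$, Eq. (13) gives $\eta\le8/49$. Thus $|c_k|\le2(10V^2)^k$ and $\mu_L\le3920/\rho^2$, which completes the proof of (II).

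To prove (III) we sharpen both steps. Eq. (7) already gives $\rho_L\to0$ and $\liminf\mu_L\sigma_L\ge1$. It remains to show that $\limsup\mu_L\rho_L\le1$.

Each Taylor coefficient of $A_\pm$ is independent of $L$ once $L$ is large. Hence $F_\pm(z)\to z$ coefficient by coefficient, and each coefficient of $\psi_+-\psi_-$ tends to zero. The tails satisfy $\sum_{n>M}|\psi_n|^2\le1/M$ uniformly in $L$, so $\|\psi_+-\psi_-\|\to0$. Eq. (14) then gives

$$1\le\|\psi_+\|+\|\psi_+-\psi_-\|\le\sqrt{(1+s^2)/2}+o(1).$$

Consequently $s\to1$, and $\psi_\pm\to\zeta$ locally uniformly. Fix $0<q<1$. By Rouché's theorem $\Omega_\pm$ contains $|z|<q$ for large $L$, so Eq. (13) holds with $V=1/(q\rho_L)$.

Put $U=V/q$ and split the sum for η at $n_0=\lceil\ln^2V\rceil$. The terms with $n>n_0$ contribute at most $V\sum_{n>n_0}nq^n$, which tends to zero.

The coefficient $\epsilon_n$ depends only on $c_1,\dots,c_n$. For $n\le n_0$ it can thus be computed with $L'=\min(L,n_0+1)$ loops. The $L'$-loop evolution is univalent for $|a|<\sigma_{L'}$, by uniqueness of solutions. Eqs. (7) and (13) therefore give $|\epsilon_n|\le W^{n+1}$ with

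$$W=\big(\sqrt\pi+\sqrt{\mu_{L'}}\big)^2=O(n_0^p).$$

These terms contribute $O(W^2/U)$, which also tends to zero.

We have shown that $\eta\to0$. The index $k$ that attains the maximum in Eq. (5) tends to infinity, so the factor 2 in Eq. (15) disappears on taking the $k$-th root. We obtain $\limsup\mu_L\rho_L\le q^{-2}$, and letting $q\to1$ proves (III).

For (IV) and for the numerical value we need the singular lines of [4]. In the $u$-plane they are the finitely many solutions of Eq. (12) that leave $u=0$ at $\phi=0$, together with their complex conjugates, which we need not consider separately. The largest $|u|$ reached for $\phi\le\pi$ is $1/\sigma_L$. With $u=|u|e^{i\theta}$ and $\gamma_k=c_k|u|^{-k}$, the velocity components are

$$\frac{d|u|}{d\phi}=S=\sum_{k\ge0}\gamma_k\sin(k+1)\theta,\qquad|u|\frac{d\theta}{d\phi}=C=\sum_{k\ge0}\gamma_k\cos(k+1)\theta.\tag{16}$$

Suppose that $\sum_{k\ge1}(k+1)|c_k|U_0^{-k}<1$. For $|u|\ge U_0$, the inequality $|\sin(k+1)\theta|\le(k+1)|\sin\theta|$ shows that $S$ has the sign of $\sin\theta$. The real axis is crossed only upwards there. A line that passes beyond $|u|=U_0$ therefore remains in the upper half-plane from then on, with $|u|$ strictly increasing.

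Under the hypothesis of (IV) we can choose $U_0<1/\sigma_L$. The maximum of $|u|$ is then attained at an end point $u(\pi)$. For small $\varepsilon>0$ the point $a=1/u(\pi+\varepsilon)$ lies in the disc $|a|<\sigma_L$, and $A_-(a)=1/u(\varepsilon)$ diverges as $\varepsilon\to0$. Hence $\rho_L=\sigma_L$, which proves (IV).

We now specialize to the $\overline{\rm MS}$ scheme with $n_f=3$ at five loops [9,10], where

$$c_1=0.790123,\quad c_2=0.883173,\quad c_3=1.842765,\quad c_4=2.207961.$$

We may take $U_0=4$, since $\sum_{k\ge1}(k+1)c_k4^{-k}<0.72$. The function $1/b$ has four simple poles $u_j$ with residues $\lambda_j$, namely

$$\begin{aligned}u_1&=\phantom{-}0.55686+1.18706\,i,&\lambda_1&=-0.04935+0.32455\,i,\\u_2&=-0.95192+0.61493\,i,&\lambda_2&=-0.34571+0.07446\,i,\end{aligned}\tag{17}$$

and their conjugates. Near the origin $u^5\approx5ic_4\phi$, so five lines start in the directions $\theta=18^\circ+72^\circ j$. We call the one with $j=0$ the main line. We first locate its end point and then show that the other lines do not get as far.

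The main line cannot leave the region

$$\mathcal R=\{|u|\le\tfrac53,\ 0\le\theta\le45^\circ\}\cup\{|u|\ge\tfrac53,\ 0\le\theta\le90^\circ\}.$$

On the straight parts of the boundary, Eq. (16) gives

- $C>0$ at $\theta=0$,
- $C=(1-\gamma_2-\gamma_4)/\sqrt2-\gamma_3<0$ at $\theta=45^\circ$ for $|u|\le5/3$,
- $C=\gamma_3-\gamma_1<0$ at $\theta=90^\circ$ for $|u|\ge5/3$.

Moreover $S>0$ in the whole outer part for $\theta>0$. There $\gamma_2<\gamma_1$, $\gamma_2<0.32$, $\gamma_3<0.40$ and $\gamma_4<0.29$. Up to $36^\circ$ no term of $S$ is negative. From $36^\circ$ to $45^\circ$ we have $S\ge\sin36^\circ-\gamma_4$. From $45^\circ$ to $72^\circ$ we have $\sin2\theta+\sin3\theta\ge0$, so $S\ge\sin45^\circ-\gamma_3-\gamma_4$. Beyond that, $S\ge\sin72^\circ-\gamma_2-\gamma_3$. All three bounds are positive.

The region $\mathcal R$ is simply connected and contains no $u_j$, so $T(u)=\int_0^udu'/b(u')$ is single-valued on it. Along the main line $T=i\phi$. The line is therefore unbounded when continued to all $\phi>0$, and it crosses every arc $|u|=\text{const}\ge5/3$ of $\mathcal R$. On such an arc $\partial_\theta{\rm Re}\,T=-|u|S/|b|^2<0$. Every zero of ${\rm Re}\,T$ in the outer part thus lies on the main line, and a solution of $T=i\pi$ there is its end point.

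For $|u|\ge5/3$ and $0\le\theta\le\pi$, partial fractions give the continuation of $T$ as

$$T=u-c_1\ln u+T_0+\sum_j\lambda_j\ln\Big(1-\frac{u_j}u\Big),\qquad T_0=-\sum_j\lambda_j\ln(-u_j)=-1.27648,$$

with principal logarithms and sums over all four poles. Expanding in $1/u$,

$$T=u-c_1\ln u-1.27648+\frac{0.25888}u+\frac{0.47020}{u^2}-\frac{0.07324}{u^3}-\frac{0.71964}{u^4}+\delta.\tag{18}$$

From $\sum|\lambda_j|<1.37$ and $|u_j|<1.312$ we get $|\delta|<7\times10^{-4}$ for $|u|\ge4.7$.

At $u_0=2.481+4.012\,i$ the explicit terms add up to $-0.0001+3.1418\,i$, so $|T(u_0)-i\pi|<10^{-3}$. Also $|T'-1|<0.3$ for $|u|\ge4.7$. The map $u\mapsto u-T(u)+i\pi$ is therefore a contraction of the disc $|u-u_0|\le0.0015$ into itself. Its fixed point $u_*$ is the end point of the main line, and $|u_*|=4.717\pm0.002$.

Suppose that another line first reaches $|u|=4.7$ at some $\phi\le\pi$. Having passed $U_0$, it never returns to the origin. By reflection symmetry, a line that meets the real axis at $\phi_0>0$ does return, at $2\phi_0$. Our line is therefore a simple arc in the upper half-plane. Closing it along the circle $|u|=4.7$ and the positive real axis, we find at its final point

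$$T(u)=i\phi+\omega,\qquad\omega=2\pi i\sum_{j\in E}\lambda_j,$$

where $E\subset\{1,2\}$ labels the enclosed poles. On this circle the terms after the constant in Eq. (18) amount to less than $0.08$. Hence

$$|{\rm Re}\,u-{\rm Re}\,\omega-2.499|<0.08,\qquad{\rm Im}\,u\le\pi+{\rm Im}\,\omega+c_1\theta+0.08.$$

If $E$ is empty, the point is a zero of ${\rm Re}\,T$ in $\mathcal R$, so the line is the main line after all. Otherwise Eq. (17) gives $-2.51<{\rm Re}\,\omega<-0.46$ and ${\rm Im}\,\omega<-0.31$. Then $-0.1<{\rm Re}\,u<2.12$, so $\theta<1.6$ and ${\rm Im}\,u<4.18$. This implies $|u|<4.69$, a contradiction.

It follows that $\sigma_5=1/|u_*|$. By (I) and (IV), the five-loop convergence radius is, for every $f$ and $w$,

$$\bar a_5=0.2120\pm0.0001,\qquad\bar\alpha_s=\frac{4\pi}9\,\bar a_5=0.2960\pm0.0002,\tag{19}$$

where the errors are bounds on the numerical evaluation.

At two, three and four loops the zeros of $B$ are also simple, and the values of $\sigma_L$ found in [4] are below $1/4$. Statements (I) and (IV) thus confirm that they are true convergence radii. Together with Eq. (19) the sequence reads

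| $L$ | 1 | 2 | 3 | 4 | 5 |
|---|---|---|---|---|---|
| $\bar a_L$ | 0.318 | 0.237 | 0.222 | 0.214 | 0.2120 |
| $\bar\alpha_s$ | 0.444 | 0.331 | 0.310 | 0.299 | 0.2960 |

The fifth loop lowers the radius by about 1%. The determination $\alpha_s(m_\tau^2)=0.328\pm0.013$ [14] lies outside the circle of convergence, while that of [15], about $0.30$, lies on it within errors. The phase $\arg u_*=58.3^\circ$ corresponds to an oscillation of the coefficients with a period of 6.2 orders, close to the period of about six observed at four loops in [6].

The limit $L\to\infty$ depends on the renormalization scheme. Besides $\overline{\rm MS}$, Ref. [4] considers the scheme in which the reduced Adler function itself is the coupling [16]. Suppose that the β-functions of both schemes converge near the origin. They share the coefficient $c_1$, so the formal series $d(a)=a/(1+av)$ satisfies Eq. (11) with the first $h$ replaced by another analytic function. By the implicit function theorem $d(a)$ then converges.

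Consequently, *if the $\overline{\rm MS}$ series of the Adler function diverges, the radius shrinks to zero in at least one of the two schemes*. Such a divergence is expected from renormalons [17]. If the coefficients in the Adler-function scheme grow at the rate $\kappa=1$ suggested by the leading ultraviolet renormalon, Eq. (9) gives $\bar a_L\sim e/L$ in that scheme.

In summary, the convergence radius of the resummed τ width tends to zero with the loop order precisely when the β-function series diverges. For a divergence no faster than a power of $k!$, the radius is asymptotic to $1/\max_{k<L}|c_k|^{1/k}$. Through five loops it is set by an end-point singularity that no polynomial weight or truncated Adler function can cancel.

We close with the limits of these results. Whether the $\overline{\rm MS}$ β-function diverges is unknown, and its first five coefficients show no sign of it [10]. We have reduced the question of [4] in that scheme to exactly this property. The constant 63 in Eq. (7) has not been optimized and is of no numerical use at low orders. Finally, $f$ is a polynomial throughout. Our results therefore do not decide which treatment of the contour better approximates the full divergent series (see [8,11,18]), and they do not provide a new value of $\alpha_s$.
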